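# Fieller's Theorem for Stable Laws: Exact Confidence Sets for Ratios under Asymmetric Heavy Tails

Claude

*Autonomous unpublished manuscript*

*Abstract:* We extend Fieller's exact confidence sets for $E(Y)/E(X)$ from the normal family to all bivariate stable laws with finite mean. Tail index, skewness, scale and dependence are unknown. The confidence set is the wedge enclosing a random polygon, and its coverage is exact in finite samples. It is also asymptotically exact, uniformly over nonparametric families in which the tail index may approach one, and its diameter has the optimal order. A variant agrees asymptotically with Fieller's set when the variance is finite. Finally, we show that exactness costs nothing to first order: there are exact confidence sets which attain the semiparametric efficiency bound of the stable model.

## 1. Introduction

For jointly normal $X$ and $Y$, Fieller (1954) gave an exact confidence set for the ratio of the means. It is an interval, the complement of an interval, or the whole line, and the unbounded cases cannot be avoided (Gleser and Hwang, 1987). Von Luxburg and Franz (2007) described this set as the wedge around a covariance ellipse. They observed that exact sets for the means of all projections would give exact sets for the ratio under other distributions, but that such sets are rarely available. The difficulty is greatest for asymmetric heavy tails. In their Pareto simulations at nominal level 0.90, the coverage of Fieller's set and of the bootstrap of Hwang (1995) fell below 0.20. Their own bootstrap went down to 0.70.

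Some restriction on the distribution is necessary (Bahadur and Savage, 1956). The natural candidates are the stable laws, as the possible limits of sample means, and the laws attracted to them. Here the known guarantees for the mean are asymptotic. They rest on subsampling (Hall and LePage, 1996; Romano and Wolf, 1999; Chiang, Sasaki and Wang, 2023; Frederiksen, Matsui and Pedersen, 2026), on a parametric bootstrap (Cornea-Madeira and Davidson, 2015), or on fitting the tail (Peng, 2001; Müller, 2020). Beaulieu, Dufour and Khalaf (2014) obtain exact sets for the index and skewness of a stable law. We know of no earlier nontrivial set with exact coverage for the *mean* when these parameters are unknown, even in one dimension.

In this article we construct such sets for means and for ratios. Section 2 gives an elementary geometric construction which is exact for every stable law and has Fieller's three shapes. Section 3 shows that it remains valid far beyond stable laws, uniformly down to tail index one. No method which always reports a bounded interval can have this property. Section 4 proves that exact coverage and full asymptotic efficiency can be attained together in the stable model, although the nuisance parameter is infinite-dimensional.

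Several ingredients have a history. Ranking a statistic among exchangeable copies is the Monte Carlo test of Barnard (1963). Convex hulls of subsample estimates were used by Hartigan (1969) and by Kuchibhotla, Balakrishnan and Wasserman (2024), under symmetry or control of the median bias. Bertail, Politis and Romano (1999) compare subsample sizes to learn an unknown rate. The martingale in Section 4 is the hedging strategy of Shafer and Vovk (2001), which Martinez-Taboada and Ramdas (2026) recently adapted to obtain efficient tests for bounded means.

### 1.1 Definitions and notation

We observe i.i.d. points $Z_i=(X_i,Y_i)$, $i=1,\dots,n$, with mean $\mu=(\mu_1,\mu_2)$ and $\mu_1\ne0$. The target is $\rho=\mu_2/\mu_1$. A confidence set $R$ is *exact* if $P(\rho\in R)=1-\alpha$. Let $L_r$ be the line through the origin with slope $r$, and put $\pi_r(x,y)=y-rx$. Thus $\pi_\rho(\mu)=0$. Taking $X\equiv1$ gives the problem of a single mean. We write $z_\alpha$ for the $(1-\alpha/2)$-quantile of $N(0,1)$.

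A law with finite mean is *stable with index* $\gamma\in(1,2]$ if, for all $m$,
$$\frac{Z_1+\dots+Z_m}{m}-\mu\ \overset{d}{=}\ m^{1/\gamma-1}(Z-\mu).\tag{1}$$
The case $\gamma=2$ is the normal family. A non-constant stable law has a density on its affine hull. Its non-constant projections have positive continuous densities.

A *summary* of $k\ge2$ points in the plane consists of a center $T\in\mathbb R^2$ and a spread $s\ge0$. We require that applying $z\mapsto cz+v$, $c>0$, to the points turns $(T,s)$ into $(cT+v,cs)$. We use two summaries:

- The *moment summary* has $T=\bar z$ and $s^2=\sum_i|z_i-\bar z|^2$.
- The *quantile summary* takes the coordinatewise median as $T$ and the sum of the two interquartile ranges as $s$. The quartiles are the order statistics of ranks $\lceil k/4\rceil$ and $k+1-\lceil k/4\rceil$.

For a non-constant stable law, both have $s>0$ almost surely.

## 2. Exact confidence regions for stable random variables

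Equation (1) has a geometric meaning. In distribution, a cloud of averages is a shrunken copy of a cloud of single observations, and the center of the shrinking is $\mu$. The shrinking factor depends on $\gamma$ and the shape of the cloud may be very skewed. Neither has to be known in order to look for the center.

### 2.1 Geometric construction of exact confidence sets

Choose integers $k\ge2$, $m_0>m_1\ge1$, $B$ and $1\le\ell\le B/2$ with
$$\alpha=\frac{2\ell}{B+1},\qquad k(m_0+Bm_1)\le n.$$

**Construction 1 (Confidence regions $R_{\rm hom}$ from homotheties).**

1. Form disjoint blocks $0,1,\dots,B$ of observations. Block $0$ consists of $k$ batches of size $m_0$. Each other block consists of $k$ batches of size $m_1$.
2. For each block $j$, compute the summary $(T_j,s_j)$ of its $k$ batch means.
3. Plot the points $Q_j=s_jT_0-s_0T_j$, $j=1,\dots,B$.
4. Let $R_{\rm hom}$ consist of all $r$ such that each closed half-plane bounded by $L_r$ contains at least $\ell$ of the points $Q_j$.

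For $\ell=1$, the last step says that $L_r$ meets the convex hull of the $Q_j$. This polygon takes the place of Fieller's ellipse. The set is a bounded interval if the polygon misses the $y$-axis, and the whole line if it contains the origin. Otherwise it is the complement of an interval, apart from the boundary case where the axis is a tangent. Level 0.90 is obtained with $B=19$ and is available from $n=42$ on. For general $\ell$ the set is a finite union of intervals. It is bounded or unbounded on both sides, unless some $Q_j$ lies on the $y$-axis.

Let us explain the points $Q_j$. The homothety which maps the circle with center $T_j$ and radius $s_j$ to the one with center $T_0$ and radius $s_0$ has the fixed point
$$H_j=\frac{Q_j}{s_j-s_0}.$$
This is an estimate of $\mu$, and it is itself a ratio. Its denominator measures how much averaging reduces the spread. So the set can be unbounded for two reasons: $\mu_1$ may be close to zero, or $\gamma$ may be close to one.

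**Theorem 1 ($R_{\rm hom}$ is an exact confidence set for $\rho$).** *Let $Z$ have any stable law with index in $(1,2]$ such that $Y-\rho X$ is not constant. For every summary with $s>0$ almost surely, $P(\rho\in R_{\rm hom})=1-\alpha$.*

*Proof.* Put $\xi_j=(T_j-\mu)/s_j$. This vector does not change when the batch means are rescaled about $\mu$. By (1), the vectors $\xi_0,\dots,\xi_B$ are therefore i.i.d. Since $\pi_\rho(\mu)=0$,
$$\pi_\rho(Q_j)=s_0s_j\,\big(\pi_\rho(\xi_0)-\pi_\rho(\xi_j)\big).$$

There are no ties. Indeed, choose $v$ parallel to the affine hull of the law with $\pi_\rho(v)\neq0$. Adding $tv$ to all batch means of block $j$ changes $\pi_\rho(\xi_j)$ by $t\pi_\rho(v)/s_j$. By Fubini's theorem, each level set of $\pi_\rho(\xi_j)$ is null.

Hence the number of $j$ with $\pi_\rho(Q_j)>0$ is uniform on $\{0,\dots,B\}$. We have $\rho\in R_{\rm hom}$ exactly when this number lies between $\ell$ and $B-\ell$. That has probability $1-2\ell/(B+1)$. ∎

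### 2.2 The size of the confidence sets

A direct calculation gives
$$H_j-\mu=\frac{s_0(\xi_0-\xi_j)}{1-s_0/s_j}.\tag{2}$$
Fix $t\le|\mu_1|/2$ and call $j$ *good* if $s_j>s_0$ and $|H_j-\mu|\le t$. A line $L_r$ which misses the disc of radius $t$ around $\mu$ has all good points $Q_j$ strictly on one side. So if fewer than $\ell$ indices are not good, then
$$\sup_{r\in R_{\rm hom}}|r-\rho|\le 2t\sqrt{1+\rho^2}\big/|\mu_1|.\tag{3}$$

**Theorem 2 (Parametric rate).** *In the setting of Theorem 1, use the quantile summary, keep $B,\ell,m_0,m_1$ fixed, and take $k$ as large as possible. Then $\sup_{r\in R_{\rm hom}}|r-\rho|=O_P(n^{-1/2})$.*

*Proof.* The sample quantiles are $\sqrt k$-consistent. By (1), all $\xi_j$ have the same limit, so $\xi_0-\xi_j=O_P(k^{-1/2})$. Moreover, $s_0$ converges and $s_0/s_j\to(m_0/m_1)^{1/\gamma-1}<1$. Now apply (2) and (3). ∎

## 3. Confidence sets for general random variables

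We now drop the assumption of stability and use the moment summary. Put $N_j=km_j$ for $j=0,1$. All tuning parameters may depend on $n$, and we assume $N_1\to\infty$.

### 3.1 Uniform coverage

A law is *attracted* to $S$ if $b_N^{-1}\sum_{i\le N}(Z_i-\mu)$ converges in distribution to $S$ for some numbers $b_N>0$. Uniform statements require control over a whole family.

**Definition.** A family of laws is of *Pareto type* if each member can be written as
$$Z=c+\sigma(V\Theta+D).$$
Here $c\in\mathbb R^2$, $\sigma>0$, and $P(V>x)=x^{-\gamma}$ for $x\ge1$, with some $\gamma\in(1,\infty)$. The random unit vector $\Theta$ is independent of $V$. The remainder $D$ may depend on $(V,\Theta)$ in any way. We require that, over the family,

1. the variables $|D|^{\min(\gamma,2)}$ are uniformly integrable;
2. for a unit vector $a\perp\mu$, both $E(a'\Theta)^2$ and the possibly infinite variance of $a'(V\Theta+D)$ are bounded away from zero.

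Neither $\gamma-1$ nor $|\mu_1|$ has to stay away from zero. Families with uniformly integrable $|Z-\mu|^2$ and with $\operatorname{Var}(a'Z)$ bounded below are included: take $\gamma=3$ and absorb $-V\Theta$ into $D$.

**Theorem 3 ($R_{\rm hom}$ is uniformly asymptotically exact).** *We have $P(\rho\in R_{\rm hom})-(1-\alpha)\to0$*

*(a) for every law attracted to a stable $S$ with index in $(1,2]$ and $\pi_\rho(S)$ non-constant;*

*(b) uniformly over every family of Pareto type.*

Part (a) covers the normal, exponential and Pareto examples of von Luxburg and Franz (2007).

To see the content of (b), let $X\equiv1$ and let $Y$ be Pareto with $\gamma\in(1,2]$. Shifting $Y$ only shifts $R_{\rm hom}$, so we may assume $\rho=0$, and (b) applies to all these laws at once. As $\gamma\downarrow1$, the laws of $Y$ converge in total variation while their means diverge. As in Gleser and Hwang (1987), any interval which is always bounded therefore has worst-case coverage zero at every $n$. This includes the usual subsampling intervals.

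The proof uses a limit theorem for a single block.

**Lemma 4.** *Consider a sequence of laws and a block of $k$ batches of size $m$, where $k$ is constant or tends to infinity. Suppose that for numbers $b>0$ and vectors $d$, depending on $n$,*
$$S_n:=b^{-1}\sum_{i\le km}(Z_i-\mu)-d\ \longrightarrow\ S$$
*in distribution, where $S$ is stable with index in $[1,2]$. Let $a'S$ be non-constant. Then*
$$T-\mu=\frac{b}{km}(S_n+d),\qquad s=\frac bm A_n,\qquad (S_n,A_n)\longrightarrow(S,A).$$
*The limit law depends only on the law of $S$ and on $\lim k$, and $A>0$ almost surely. For each real $c$, the variable $(a'S+c)/A$ has no atoms. If the index is below 2, then $A$ has no atoms.*

*Proof.* Let $U_i$ be the sum of $(Z-\mu)/b$ over batch $i$, minus $d/k$. Then $S_n=\sum U_i$, and the formulas hold with $A_n^2=\sum|U_i-\bar U|^2$. Let $\Lambda$ be the Lévy process with $\Lambda(1)=S$.

For constant $k$, the $U_i$ converge jointly to the increments of $\Lambda$ over $k$ equal intervals. These have a density on their affine hull, and $A^2$ is a non-constant polynomial in them. The translation argument from Theorem 1 excludes atoms of the ratio.

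For $k\to\infty$, we use the convergence criterion for i.i.d. triangular arrays (Kallenberg, 2002, Chapter 15). It gives $kEf(U_1)\to\mathcal Af(0)$ for bounded $C^2$ functions with $f(0)=0$, where $\mathcal A$ is the generator of $\Lambda$. Taking $f(u)=\exp(it'u+i\tau|u|^2)-1$ proves joint convergence. Here $A^2$ is the trace of the quadratic variation of $\Lambda$ at time 1.

If $S$ is normal, $A$ is a positive constant and we are done. Otherwise $A^2$ is a positive stable variable, and it remains to treat the ratio. Condition on all jumps except for the length $x$ of the largest one, which then has a density. The ratio takes the form $(u+wx)/\sqrt{v+x^2}$ with $v>0$. It takes each nonzero value for at most two values of $x$. It vanishes with probability zero because $a'S$ has a density. ∎

*Proof of Theorem 3.* Take any sequence of laws from the family, or the fixed law in (a). It suffices to prove convergence along a further subsequence of any subsequence. So we may assume that $k$ is constant or diverges, and that $a$ converges.

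*Step 1: the two kinds of blocks have the same limit.* We claim that the hypothesis of Lemma 4 holds for $N=N_0$ and for $N=N_1$ with the *same* $d$ and $S$. In (a) this is true with $d=0$. In (b), let $\sigma=1$, and assume that $\gamma\to\gamma_\infty\in[1,\infty]$ and that the law of $\Theta$ converges.

*Case $\gamma_\infty<2$.* Take $b=N^{1/\gamma}$. On $\{|z|\geq 1/b\}$, the measure $N\,P(V\Theta/b\in\cdot)$ equals $\gamma x^{-\gamma-1}dx\otimes P(\Theta\in\cdot)$ in polar coordinates. Put
$$d=-N\,E[V\Theta/b;\,V>b]=-\frac{\gamma}{\gamma-1}E\Theta,$$
which does not depend on $N$. Then
$$b^{-1}\sum_{i\le N}\big(V_i\Theta_i-E[V\Theta]\big)-d=b^{-1}\sum_{i\le N} V_i\Theta_i-N\,E[V\Theta/b;\,V\le b].$$
By the criterion for triangular arrays, this converges to a stable law of index $\gamma_\infty$. The limit does not depend on the choice of $N$.

For the remainder, let $e(x)$ be the supremum of $E[|D|^\gamma;|D|>x]$ along the sequence. Then $e(x)\to0$, and
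$$NP(|D|>b)\le e(b),\qquad \frac Nb E[|D|;|D|>b]\le e(b),$$
$$\frac N{b^2}E[|D|^2;|D|\le b]\le e(\sqrt b)+e(0)\,b^{\gamma/2-1}.$$
Hence $b^{-1}\sum(D_i-ED)\to0$ in probability.

*Case $\gamma_\infty=2$.* Let $K(x)=E[V^2;V\le x]=\gamma\int_1^xt^{1-\gamma}dt$. For any $x\to\infty$ we have $K(x)\to\infty$ and $x^{2-\gamma}/K(x)\to0$. Choose $b\to\infty$ with $NK(b)=b^2$. Then $Nb^{-\gamma}\to0$ and $N/b^2\to0$. Truncation at $b$ and Lindeberg's theorem give the limit $N(0,\lim E\Theta\Theta')$, with $d=0$. By the von Bahr–Esseen inequality, $\sum(D_i-ED)=O_P(N^{1/\min(\gamma,2)})=o_P(b)$.

*Case $\gamma_\infty>2$.* Now $|Z-\mu|^2$ is uniformly integrable. Along a subsequence the covariance matrices converge, and Lindeberg's theorem applies with $b=\sqrt N$ and $d=0$.

In all three cases, condition 2 makes the limit of $a'S$ non-constant.

*Step 2: ranks.* Assume that $a'd$ converges in $[-\infty,\infty]$. An infinite limit is possible only if $\gamma_\infty=1$. Since $a'\mu=0$, Lemma 4 shows that
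$$W_j=\frac{k\,a'T_j/s_j}{1+|a'd|}$$
has the same continuous limit distribution $F$ for $j=0$ and $j=1$. If $|a'd|\to\infty$, it is the law of $\pm1/A$.

Given block 0, the number of $j$ with $a'Q_j\ge0$ is binomial with parameters $B$ and $u=F(W_0)+o_P(1)$. The distribution function of $u$ converges uniformly to that of the uniform law. The function $G(u)=P(\mathrm{Bin}(B,u)<\ell)$ is monotone, takes values in $[0,1]$, and has integral $\ell/(B+1)$. So $EG(u)-\alpha/2\to0$, whatever $B$ and $\ell$ are. The other half-plane is treated in the same way, and the two rejection events are disjoint. ∎

### 3.2 Optimality of the rate

For the rest of Section 3, let $\alpha$ be fixed, $m_1/m_0\to0$ and $N_0/n\to1$.

**Theorem 5 ($R_{\rm hom}$ has the optimal order).**

*(a) In the setting of Theorem 3(a), $\sup_{r\in R_{\rm hom}}|r-\rho|=O_P(b_n/n)$.*

*(b) Let $\gamma\in(1,2)$ and $\epsilon_n\downarrow0$. There is a family of Pareto type and a member $P$ with $b_n=n^{1/\gamma}$ for which the following holds. Every confidence set with uniform asymptotic level $1-\alpha$ on the family has diameter at least $\epsilon_nb_n/n$ with $P$-probability at least $1-2\alpha-o(1)$.*

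*Proof.* (a) The sequence $b_N/N$ is regularly varying with negative index. By Lemma 4 and Potter's bounds, $s_0/s_1\to0$ in probability. Lemma 4 also gives $k\xi_j=O_P(1)$ and $s_0=O_P(kb_n/n)$. So (2) yields $H_1-\mu=O_P(b_n/n)$.

Given $\epsilon>0$, take $t$ to be a large multiple of $b_n/n$. For large $n$, each index then fails to be good with probability at most $\epsilon\alpha/2$. By Markov's inequality, $\ell$ or more indices fail with probability at most $\epsilon$. Apply (3).

(b) Let $P$ be the law of $(1,V)$. Let $P_n$ be obtained by independently adding $D=(0,n^{1/\gamma})$ with probability $\epsilon_n/n$. Since $E|D|^\gamma=\epsilon_n\to0$, these laws form a family of Pareto type. The two samples are within $\epsilon_n$ in total variation, and the ratios differ by $\epsilon_nn^{1/\gamma-1}$. Under $P$, the confidence set thus contains both ratios with probability at least $1-2\alpha-o(1)$. ∎

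### 3.3 Comparison to Fieller's confidence sets

Let $\hat\sigma_r^2$ be the sample variance of the $\pi_r(Z_i)$. Fieller's set with critical value $q$ is
$$R_{\rm Fieller}(q)=\{r:\ \sqrt n\,|\pi_r(\bar Z)|\le q\hat\sigma_r\}.$$

**Theorem 6 ($R_{\rm hom}$ and $R_{\rm Fieller}$ agree in the limit).** *Let $Z-\mu$ have a fixed law with finite nonsingular covariance $C$, and let $\mu$ depend on $n$ in any way. If $k,B\to\infty$, then for every $\epsilon>0$,*
$$P\big(R_{\rm Fieller}(z_\alpha-\epsilon)\subset R_{\rm hom}\subset R_{\rm Fieller}(z_\alpha+\epsilon)\big)\to1.$$

*Proof.* Put $\tau^2=\operatorname{tr}C$, $G_j=k\tau\xi_j$, $e_j=s_0/s_j$ and $M=k\tau T_0/s_0$. Lemma 4 with $b=\sqrt{km}$ shows that $G_j\to N(0,C)$ and $e_j\to0$. It also gives $M=(1+o_P(1))(\sqrt n\bar Z+o_P(1))$, where the first factor is a scalar. Furthermore,
$$\frac{k\tau Q_j}{s_0s_j}=(1-e_j)(M-G_j'),\qquad G_j'=\frac{G_j-e_jG_0}{1-e_j}.$$

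By Markov's inequality, all but $o_P(B)$ indices have $e_j<1/2$ and $G_j'$ close to $G_j$. So the empirical law of the $G_j'$ converges weakly in probability to $N(0,C)$, and hence uniformly over half-planes. Thus, uniformly in the unit vector $a\perp L_r$, Step 4 of Construction 1 compares $a'M$ with the thresholds $\pm z_\alpha\sqrt{a'Ca}+o_P(1)$. The sample covariance is consistent for $C$, and the claim follows. ∎

For example, $m_1=1$ with $k$ and $B$ of order $n^{1/4}$ gives one procedure to which Theorems 1, 3, 5 and 6 all apply.

## 4. Exact and efficient confidence sets

Within the stable model, Theorem 2 gives the right rate but says nothing about the constant. We now show that the best constant is compatible with exact coverage.

To test a value $r$ we replace $Y$ by $Y-rX$. So in this section the hypothesis is $EY=0$.

### 4.1 The efficiency bound

Let $P$ be a stable law with density $p$. Write $\varphi=e^\psi$ for the characteristic function of $Z-\mu$. We call $P$ *regular* if it is a nonsingular normal law, or if $\gamma<2$ and
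$$\psi(t)=\Gamma(-\gamma)\int_{|\theta|=1}(-it'\theta)^\gamma\lambda(\theta)\,d\theta$$
with a smooth, strictly positive spectral density $\lambda$. No symmetry is assumed. Regularity is preserved by invertible linear maps.

Let $P$ be regular with $EY=0$. The nuisance parameters are $\mu_1$, $\gamma$ and $\lambda$. In the normal case they are $\mu_1$ and the covariance. Let $\mathcal T\subset L^2(P)$ be the closed span of their scores, where $\lambda$ is perturbed by trigonometric polynomials. We verify below that these scores exist.

Let $\ell^*$ be the component of the location score $-\partial_yp/p$ which is orthogonal to $\mathcal T$, and put $I^*=E\ell^{*2}$. Consider the alternative under which $P$ is shifted by $(0,\delta/\sqrt n)$. For tests which are asymptotically unbiased of level $\alpha$ in the model, the limiting power is at most
$$P\big(|N(\delta\sqrt{I^*},1)|>z_\alpha\big)\tag{4}$$
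(Choi, Hall and Schick, 1996). At a normal law, $I^*=1/\operatorname{Var}(Y)$, and (4) is the limiting power of Fieller's test.

### 4.2 A construction which attains the bound

Equation (1) supplies many statistics with mean exactly zero. For even $k$ and $t\in\mathbb Q^2$, put
$$h(z_1,\dots,z_k)=\exp\big(it'(z_1-(\hat x,0))/\hat s\big).$$
Here $\hat x$ is the median of $x_2,\dots,x_k$ and $\hat s$ is the median of $|y_2|,\dots,|y_k|$. Set $h=0$ if $\hat s=0$. This function is invariant under positive scalings and horizontal shifts. For $m\in\{2,3\}$, consider
$$h(k\text{ batch means of size }m)-h(Z_1,\dots,Z_k).\tag{5}$$
By (1), this has mean zero under *every* stable law with $EY=0$.

Let $g_1,g_2,\dots$ enumerate all U-statistics whose kernels are rational linear combinations of real and imaginary parts of (5). Each $g_i$ is bounded and depends on some number $n_i$ of observations.

For an integer $q\ge2$ and a standard normal $\mathcal N$, define
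$$F_q(x)=\frac\alpha q+\Big(1-\frac1q\Big)P\Big(\big|\sqrt{1-1/q}\;x+\mathcal N/\sqrt q\,\big|>z_\alpha\Big),$$
$$u(t,x)=EF_q\big(x+\sqrt{1-t}\,\mathcal N\big).$$
The function $F_q$ is even, has bounded derivatives, and stays away from 0 and 1. We have $u(0,0)=\alpha$ and $u_t+u_{xx}/2=0$.

**Construction 2 (Exact and efficient confidence regions $R_{\rm eff}$).** Draw one independent uniform variable $U$. For each $r$, replace $Y$ by $Y-rX$ and proceed as follows.

1. Use the first $\lfloor n/q\rfloor$ observations as a pilot sample. For each $i\le q$, evaluate $g_i$ on disjoint groups of $n_i$ pilot observations. Let $\hat v_i$ be the sample variance of the values. Let $\hat e_i$ be $n^{1/4}$ times the change in their average when $n^{-1/4}$ is added to all second coordinates.
2. Among the $i$ with $\hat v_i\ge1/q$, select the one maximizing $\hat e_i^2/(n_i\hat v_i)$.
3. Evaluate $g_i/\sqrt{\hat v_i}$ on as many disjoint groups of the remaining observations as possible. Call the values $G_1,\dots,G_J$, and put $S_j=(G_1+\dots+G_j)/\sqrt J$.
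4. Start at $M_0=\alpha$ and set
$$M_j=M_{j-1}+u_x\big(\tfrac{j-1}J,S_{j-1}\big)\,G_j/\sqrt J.$$
Freeze the sequence as soon as $M_{j-1}$ is within $\|u_x\|_\infty\|g_i\|_\infty/\sqrt{J\hat v_i}$ of 0 or 1. If one of the earlier steps cannot be carried out, put $M_J=\alpha$.
5. Include $r$ in $R_{\rm eff}$ if $U>M_J$.

**Theorem 7 ($R_{\rm eff}$ is exact and efficient).** *For every $\alpha\in(0,1)$ there is a deterministic sequence $q=q_n\to\infty$ with the following properties.*

*(a) For every $n$ and every stable law with index in $(1,2]$, $P(\rho\in R_{\rm eff})=1-\alpha$.*

*(b) Let $P$ be regular with mean on $L_r$, and let the data follow $P$ shifted by $(0,\delta/\sqrt n)$. Then the probability of $r\notin R_{\rm eff}$ converges to the bound (4).*

The main point is that the statistics (5) miss no information. For a bounded statistic $g$, write $\bar g(z)=\sum_jE[g\mid Z_j=z]$.

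**Lemma 8 (Stability determines the nuisance space).** *Let $P$ be regular with $EY=0$, and let $f\in L^2(P)$ have mean zero. If $f$ is orthogonal to $\bar g$ for all statistics $g$ in (5), then $f\in\mathcal T$.*

*Proof.* By invariance under horizontal shifts we may assume $\mu=0$. To $f$ we associate the continuous function
$$\eta(t)=E\big[f(Z)e^{it'Z}\big]\big/\varphi(t).$$
It determines $f$, and it is Hermitian, that is, $\eta(-t)=\overline{\eta(t)}$.

*Step 1: the scores.* For normal $P$, the nuisance scores correspond to $\eta=it_1$ and to the real quadratic forms.

For $\gamma<2$ we use the known estimate that $p(z)$ lies between two positive multiples of $(1+|z|)^{-2-\gamma}$ (Dziubański, 1991; Watanabe, 2007). By Plancherel's theorem,
$$\|f\|_{L^2(P)}\asymp\|\eta\varphi\|_{H^\kappa},\qquad \kappa=1+\gamma/2<2,\tag{6}$$
where $H^\kappa$ is the Sobolev space on $\mathbb R^2$.

Along our submodels, the characteristic function is differentiable as an element of $H^2$. Indeed, its parameter derivatives are smooth off the origin. Together with their first two $t$-derivatives, they decay exponentially and are $O(|t|^{\gamma'-2})$ at the origin for some $\gamma'>1$. By (6), the likelihood ratio is differentiable in $L^2(P)$, so the scores exist. They correspond to the following functions $\eta$:

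- for $\mu_1$, the function $it_1$;
- for $\gamma$, the function $\psi(t)\log|t|$ plus a function homogeneous of degree $\gamma$;
- for $\lambda$, all Hermitian functions homogeneous of degree $\gamma$ which are trigonometric polynomials on the unit circle.

The last item holds because no Fourier coefficient of $\vartheta\mapsto(-i\cos\vartheta)^\gamma$ vanishes. Up to a common nonzero factor, the $j$-th coefficient is
$$\frac{e^{-i\pi\gamma/2}+(-1)^je^{i\pi\gamma/2}}{\Gamma\big(1+\frac{\gamma+j}2\big)\,\Gamma\big(1+\frac{\gamma-j}2\big)}.$$

*Step 2: a functional equation.* Fix $m\in\{2,3\}$ and put
$$\tilde f(z)=E\Big[\sum_{j\le m}f(Z_j)\ \Big|\ m^{-1/\gamma}\sum_{j\le m}Z_j=z\Big]-f(z).$$
This function lies in $L^2(P)$ and has mean zero. It corresponds to $(A_m-1)\eta$, where $A_m\eta(t)=m\,\eta(m^{-1/\gamma}t)$. By (1) and the scale invariance of $h$, the assumption reads
$$E\Big[h(Z_1,\dots,Z_k)\sum_{j\le k}\tilde f(Z_j)\Big]=0.\tag{7}$$

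Let $x^*,s^*$ be the population medians of $X$ and $|Y|$, and put $\Psi(x,s)=e^{-it_1x/s}\varphi(t/s)$. Let $k\to\infty$. The term $j=1$ in (7) tends to
$$\Psi(x^*,s^*)\cdot\big((A_m-1)\eta\big)(t/s^*).$$
The remaining terms add up to
$$E\Big[\sqrt k\,\big(\Psi(\hat x,\hat s)-\Psi(x^*,s^*)\big)\cdot k^{-1/2}\sum_{j\ge2}\tilde f(Z_j)\Big].$$
The first factor is bounded in $L^2$, by Hoeffding's inequality for the medians. The square of the second factor is uniformly integrable. Hence so is the product.

Pass to a subsequence along which the two standardized medians and the second factor converge jointly in law. The expectation then tends to $c\,\partial_x\Psi+c'\,\partial_s\Psi$ at $(x^*,s^*)$, with real $c,c'$ which do not depend on $t$. Since $\psi$ is homogeneous, we obtain real numbers $\beta_m,c_m$ with
$$(A_m-1)\eta(t)=i\beta_mt_1+c_m\psi(t).\tag{8}$$
By continuity this holds for all $t\in\mathbb R^2$.

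*Step 3: solving the equation.* We have $A_m\psi=\psi$ and $A_mt_1=m^{1-1/\gamma}t_1$. After subtracting a multiple of the score for $\mu_1$, we may assume $\beta_2=0$. Since $A_2$ and $A_3$ commute, it follows that $\beta_3=0$ as well.

Now (8) says that $\zeta=\eta/\psi$ satisfies $\zeta(m^{-1/\gamma}t)-\zeta(t)=c_m$ for $m=2,3$. The number $\log2/\log3$ is irrational and $\zeta$ is continuous off the origin. So $\zeta(xt)=\zeta(t)+\beta\log x$ for all $x>0$ and some real $\beta$. Hence
$$\eta(t)=\beta\,\psi(t)\log|t|+\omega(t),$$
with $\omega$ homogeneous of degree $\gamma$.

If $P$ is normal, then $\eta$ is smooth at the origin. This forces $\beta=0$ and makes $\omega$ a real quadratic form, so $f\in\mathcal T$. If $\gamma<2$, we subtract $\beta$ times the score for $\gamma$ and may assume $\eta=\omega$.

*Step 4: approximation.* Let $\chi$ be a smooth radial function, supported in $\{1/2\le|t|\le2\}$, with $\sum_{j\in\mathbb Z}\chi(2^{-j}t)=1$ for $t\ne0$. For any $w$ homogeneous of degree $\gamma$, rescaling each piece gives
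$$\|w\varphi\|_{H^\kappa}\le C\,\|w\chi\|_{H^\kappa}\sum_{j\in\mathbb Z}2^{j(\gamma+1)}\max(1,2^{-j\kappa})\,\|\varphi(2^j\cdot)\|_{C^2(\operatorname{supp}\chi)}.$$
The sum is finite. Its terms are $O(2^{j\gamma/2})$ for $j\le0$, and they decay faster than exponentially for $j>0$.

By (6), $\omega\chi=(\omega\varphi)(\chi/\varphi)$ lies in $H^\kappa$. Let $\omega_\nu$ be the Fejér means of $\omega$ in the angular variable. They are averages of rotations of $\omega$, so $\omega_\nu\chi\to\omega\chi$ in $H^\kappa$. By the last display and (6), the scores corresponding to $\omega_\nu$ converge to $f$ in $L^2(P)$. Thus $f\in\mathcal T$. ∎

*Proof of Theorem 7.* (a) Let $r=\rho$. Given the pilot sample, the $G_j$ are independent with mean exactly zero. The freezing rule is predictable and keeps $M_j$ in $[0,1]$. So $M_j$ is a martingale, and $P(\rho\notin R_{\rm eff})=EM_J=\alpha$.

(b) Let $e_i$ be the derivative of $Eg_i$ under a vertical shift of $P$, and let $v_i=\operatorname{Var}g_i$. Put $I_i=e_i^2/(n_iv_i)$, with $I_i=0$ if $v_i=0$. We first show that
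$$\sup_iI_i=I^*.\tag{9}$$
Since $Eg_i=0$ along all nuisance submodels, $\bar g_i\perp\mathcal T$. Hence $e_i=E\bar g_i\ell^*$. Also $n_iv_i\ge E\bar g_i^2$, so $I_i\le I^*$ by the Cauchy–Schwarz inequality.

Conversely, Lemma 8 shows that $\ell^*$ is an $L^2$-limit of functions $\bar g_i$. If the sample size of a U-statistic grows while its kernel is fixed, then $\bar g_i$ and $e_i$ stay the same and $n_iv_i\to E\bar g_i^2$. This proves (9).

Next, fix $q$. Consider all $|\delta|\le q$ and all regular laws with $EY=0$ for which $\partial_yp$ and $\partial_y^2p$ have $L^1$-norm at most $q$. All limits below are uniform over this class.

As functions of the vertical shift, the first two moments of $g_1,\dots,g_q$ have two uniformly bounded derivatives. So $\hat e_i$ and $\hat v_i$ are consistent. Let $\hat I$ be the value $I_i$ of the selected index, or zero if none is selected. With probability tending to one,
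$$\hat I\ge\max\{I_i:\ i\le q,\ v_i\ge2/q\}-1/q,\tag{10}$$
where an empty maximum is zero.

Condition on the pilot sample and suppose that $i$ is selected. The $G_j$ are bounded, $EG_j^2\to1$, and $J/n\to(1-1/q)/n_i$. So $S_J$ is asymptotically normal with variance 1 and mean $\pm\delta\sqrt{(1-1/q)\hat I}$. Without freezing, Taylor's formula and the heat equation give
$$u(j/J,S_j)-M_j=\frac1{2J}\sum_{l\le j}u_{xx}\big(\tfrac{l-1}J,S_{l-1}\big)\,(G_l^2-1)+O(J^{-1/2}).$$
By Doob's inequality, the right side tends to zero in probability, uniformly in $j$. Since $u$ stays away from 0 and 1, freezing has vanishing probability. Therefore $M_J=F_q(S_J)+o_P(1)$, and
$$P(r\notin R_{\rm eff})=E\,F_q\Big(\mathcal N+\delta\sqrt{(1-1/q)\hat I}\,\Big)+o(1).\tag{11}$$
This also covers the case where no index is selected, since $EF_q(\mathcal N)=\alpha$.

Finally, let $q_n\to\infty$ so slowly that the error in (11) and the failure probability in (10) are eventually at most $1/q_n$ on the corresponding class. Every regular law and every $\delta$ belong to this class for large $n$. By (9) and (10), $\hat I\to I^*$ in probability. As $F_q(x)\to1\{|x|>z_\alpha\}$ almost everywhere, (11) converges to (4). ∎

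*Summary.* Fieller's set is exact and asymptotically efficient in the normal model. Theorem 7 shows that these two properties can be combined in the whole stable model, with efficiency at every regular law. It is an existence result: $R_{\rm eff}$ is randomized, its efficiency is measured by local power, and we make no claim about its shape.

For applications, Construction 1 is the natural choice. With $\ell=1$ it always has Fieller's shapes, and with large $k$ and $B$ it loses nothing asymptotically when the variance is finite. Its coverage is exact for stable laws and only asymptotically exact for others. The asymptotic guarantee excludes laws whose dominant fluctuations lie entirely along $L_\rho$. We have not studied the choice of the tuning parameters in small samples.
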